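# A short proof of averaging and large deviations for multi-scale McKean–Vlasov diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Hu, Liu and Yang obtained an averaging principle and a large deviation principle for slow–fast McKean–Vlasov systems with super-linear kernels. We prove both results using synchronous couplings and one deterministic compactness lemma. The proofs need no lifted semigroup, time discretization, Poisson equation, or tightness argument for controlled processes. They also give stronger statements. The mean-square averaging error improves from $\varepsilon+\delta^{1/3}$ to the optimal $\varepsilon+\delta$, and the large deviation principle holds without ellipticity and without super-linear dissipation.

## 1. Setting and results

### 1.1 The system

Fix $T>0$ and let $\varepsilon,\delta\in(0,1)$. Following [1], consider in $\mathbb R^n\times\mathbb R^m$ the system

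$$
\begin{aligned}
dX_t&=b(X_t,\mu_t,Y_t,\nu_t)\,dt+\sqrt\varepsilon\,\sigma(X_t,\mu_t,Y_t,\nu_t)\,dW^1_t, & X_0&=\xi,\\
dY_t&=\delta^{-1}f(\mu_t,Y_t,\nu_t)\,dt+\delta^{-1/2}g(\mu_t,Y_t,\nu_t)\,dW^2_t, & Y_0&=\zeta .
\end{aligned}\tag{1}
$$

Here $\mu_t$ and $\nu_t$ are the laws of $X_t$ and $Y_t$. The process $W=(W^1,W^2)$ is an $(\mathcal F_t)$-Brownian motion in $\mathbb R^{d_1+d_2}$, the initial data are $\mathcal F_0$-measurable, and the coefficients are Borel.

We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms, $\pi(F)=\int F\,d\pi$, $M_p(\nu)=\nu(|\cdot|^p)$, and $\mathbb W$ for the 2-Wasserstein distance.

Our standing hypotheses are $(\mathbf A_{\rm fast})$ and $(\mathbf A_{\rm slow})$ of [1]. They involve constants $q,\kappa\ge2$, $\gamma\in[0,1)$, $K_1>K_2>0$, $K_3>K_4>0$ and $K_0\ge\tilde K_0\ge0$. All measure arguments have finite $\kappa$-th moments. A subscript $i=1,2$ on a coefficient denotes evaluation at $(x_i,\mu_i,y_i,\nu_i)$, and $\mathcal M=1+\sum_{i}(M_\kappa(\mu_i)+M_\kappa(\nu_i))$.

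$$
\begin{aligned}
2\langle f_1-f_2,y_1-y_2\rangle+|g_1-g_2|^2\le{}&-K_1|y_1-y_2|^2+K_2\mathbb W(\nu_1,\nu_2)^2\\
&+C(\mathcal M+|y_1|^\kappa+|y_2|^\kappa)\,\mathbb W(\mu_1,\mu_2)^2,
\end{aligned}\tag{F1}
$$

$$2\langle f,y\rangle+|g|^2\le-K_0|y|^q-K_3|y|^2+K_4M_2(\nu)+C,\tag{F2}$$

$$|f|^2\le C\big(1+|y|^\kappa+M_\kappa(\mu)+M_\kappa(\nu)\big),\qquad |g|^2\le C\big(1+|y|^{2\gamma}+M_2(\nu)\big),\tag{F3}$$

$$
\begin{aligned}
|b_1-b_2|^2+|\sigma_1-\sigma_2|^2\le{}&C\mathcal M\,(|x_1-x_2|^2+|y_1-y_2|^2)\\
&+C\Big(\mathcal M+\sum_i(|x_i|^\kappa+|y_i|^\kappa)\Big)\big(\mathbb W(\mu_1,\mu_2)^2+\mathbb W(\nu_1,\nu_2)^2\big),
\end{aligned}\tag{S1}
$$

$$2\langle b,x\rangle\le\tilde K_0|y|^q+C\big(1+|x|^2+M_2(\mu)+M_2(\nu)\big),\tag{S2}$$

$$
\begin{aligned}
|b|^2&\le C\big(1+|x|^\kappa+|y|^\kappa+M_\kappa(\mu)+M_\kappa(\nu)\big),\\
|\sigma|^2&\le C\big(1+|x|^2+|y|^2+M_2(\mu)+M_2(\nu)\big).
\end{aligned}\tag{S3}
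$$

Let $\nu^\mu$ be the invariant law of the frozen equation

$$dZ_t=f(\mu,Z_t,\mathrm{Law}\,Z_t)\,dt+g(\mu,Z_t,\mathrm{Law}\,Z_t)\,dB_t,$$

where $B$ is a Brownian motion. The averaged equation is

$$\frac{d\bar X_t}{dt}=\bar b(\bar X_t,\bar\mu_t),\qquad \bar X_0=\xi,\qquad \bar b(x,\mu)=\int b(x,\mu,y,\nu^\mu)\,\nu^\mu(dy),$$

with $\bar\mu_t=\mathrm{Law}\,\bar X_t$.

Solutions are continuous adapted processes whose $\kappa$-th moments are bounded on $[0,T]$; no uniformity in $\varepsilon,\delta$ is assumed. As in [1], the two limit theorems are statements about the given objects $(X,Y)$, $\nu^\mu$ and $\bar X$. Well-posedness is a separate question (see [1, Theorem 2.4] and [14]), and our proofs apply to any such solutions.

Put $\bar\nu_t=\nu^{\bar\mu_t}$ and

$$b_t(x,y)=b(x,\bar\mu_t,y,\bar\nu_t),\qquad \sigma_t(x,y)=\sigma(x,\bar\mu_t,y,\bar\nu_t).$$

On $\Sigma=[0,T]\times\mathbb R^m$ define the measure $\bar\pi(dt,dy)=\bar\nu_t(dy)\,dt$.

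### 1.2 Previous results

The paper [1] has two main theorems.

* **Averaging** [1, Theorem 2.5]. If $\xi,\zeta\in L^p$ for some $p>\kappa$, then $\mathbb E\sup_{t\le T}|X_t-\bar X_t|^2\le C(\varepsilon+\delta^{1/3})$.
* **Large deviations** [1, Theorem 2.7]. For deterministic initial data and $\delta=o(\varepsilon)$, the process $X$ satisfies a large deviation principle (LDP) under (H1) and (H2) below. If $\sigma$ depends on $y$, then (H3) is also assumed.

$$q\ge\max\{4,\kappa\}\quad\text{and}\quad\tilde K_0>0,\tag{H1}$$

$$|g(\mu,y,\nu)|^2\le C(1+M_2(\nu)),\tag{H2}$$

$$\sigma\sigma^*\ge c_1\,\mathrm{Id}\quad\text{for some }c_1>0.\tag{H3}$$

The proofs in [1] use a Markov semigroup lifted to $\mathbb R^m\times\mathcal P(\mathbb R^m)$, Khasminskii's time discretization, and a lifted version of the viable pairs of Dupuis and Spiliopoulos [7]. We know of no other proof under these hypotheses.

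For related McKean–Vlasov systems, Poisson equations give averaging rates under additional regularity assumptions [2, 3]. Sheng, Wu and Yin [5] recently obtained the optimal rate for forward–backward systems without smoothness. They use a lifted semigroup, a two-scale discretization and a Gordin decomposition. Their fast equation may depend on the slow state, but their coefficients are globally Lipschitz and their slow diffusion coefficient does not depend on the fast variable.

An earlier LDP, without dependence on the law of the fast process, is in [6]. Degenerate slow noise with a finite-state fast process is treated in [8].

### 1.3 What is new

**Theorem 1.** *If $\xi,\zeta\in L^\kappa$, there is a constant $C$, independent of $\varepsilon$ and $\delta$, such that*

$$\mathbb E\sup_{t\le T}|X_t-\bar X_t|^2+\int_0^T\mathbb W(\nu_t,\bar\nu_t)^2\,dt\le C(\varepsilon+\delta).$$

**Theorem 2.** *Assume* (H2). *Let $\xi=x_0$ and $\zeta=y_0$ be deterministic, and let $\delta=o(\varepsilon)$ as $\varepsilon\to0$. Then $X$ satisfies the LDP in $C([0,T];\mathbb R^n)$ with speed $1/\varepsilon$ and good rate function*

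$$I(\varphi)=\inf\Big\{\tfrac12\bar\pi(|z|^2):\ z\in L^2(\bar\pi;\mathbb R^{d_1}),\ \ \varphi_t=x_0+\int_0^t\!\!\int\big[b_s(\varphi_s,y)+\sigma_s(\varphi_s,y)z(s,y)\big]\bar\nu_s(dy)\,ds\ \ \forall t\Big\}.$$

*This equals the viable-pair rate function of* [1]. *To write it explicitly, put*

$$Q_t=\int\sigma_t\sigma_t^*(\varphi_t,y)\,\bar\nu_t(dy),\qquad \beta_t=\dot\varphi_t-\bar b(\varphi_t,\bar\mu_t),$$

*and let $Q_t^+$ be the Moore–Penrose inverse. Then*

$$I(\varphi)=\frac12\int_0^T\langle\beta_t,Q_t^+\beta_t\rangle\,dt\tag{2}$$

*if $\varphi$ is absolutely continuous, $\varphi_0=x_0$, and $\beta_t\in\operatorname{ran}Q_t$ for a.e. $t$. Otherwise $I(\varphi)=\infty$.*

Under (H3) we have $Q_t^+=Q_t^{-1}$, and (2) is the explicit formula of [1]. So Theorems 1 and 2 contain both main theorems of [1].

**The rate in Theorem 1 is optimal.** Take the standard scalar example $b=y$, $f=-y$, $\sigma=g=1$, $\xi=\zeta=0$. Then $\bar X=0$ and $X_T=\sqrt\varepsilon W^1_T+\sqrt\delta W^2_T-\delta Y_T$. Since $\mathbb EY_T^2\le\frac12$, we get $\mathbb EX_T^2=(\varepsilon+\delta)T+O(\delta^{3/2})$.

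**Removing (H1) matters.** As printed in [1], it is incompatible with the standing hypotheses. If $K_0>0$, then (F2) and (F3) give $K_0|y|^q\le C(1+|y|^{1+\kappa/2})$ for fixed measure arguments. Hence $q\le1+\kappa/2$, which contradicts $q\ge\max\{4,\kappa\}$. Theorem 2 imposes no additional relation between $q$ and $\kappa$. Our proofs also never use the growth bound on $f$, so they cover the version of [1] in which that bound is relaxed.

### 1.4 Method, tools and credit

The fast equation sees $X$ only through its law. Once $\mu_t$ and $\nu_t$ are regarded as given functions of time, $Y$ is an ordinary contracting diffusion, and $b,\sigma$ are globally Lipschitz in $(x,y)$. Two observations then do most of the work.

1. We average along the limit path $\bar X$, which is known at time $0$. There is then no need to freeze $X$ on short intervals, or to study how $\bar b$ depends on $\mu$.
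2. The controlled slow process is close to the solution of an ODE driven by the *uncontrolled* fast path. Limits of this ODE can be taken separately for each sample point, by a deterministic lemma. That one lemma gives both Laplace bounds and the compactness of the level sets.

Besides textbook stochastic calculus and measure theory, we use three general results. No result of [1] is used in the proofs.

* **Yamada–Watanabe** [9, Corollary 5.3.23]. Suppose an SDE has a weak solution with a given initial law, and pathwise uniqueness holds. Then that solution is a measurable function of its initial value and its Brownian motion. The same function produces a strong solution from any other such pair with the same law.
* **Boué–Dupuis** [10]. For a bounded Borel function $G$ on path space,
$$-\log\mathbb Ee^{-G(W)}=\inf_h\mathbb E\Big[\tfrac12\int_0^T|h_t|^2dt+G\Big(W+\int_0^\cdot h_t\,dt\Big)\Big].$$
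The infimum is over square-integrable processes that are progressively measurable for the augmented filtration of $W$.
* **Laplace principle** [11, Theorem 1.2.3 and Corollary 1.2.5]. Let $I$ have compact level sets on a Polish space. If $-\varepsilon\log\mathbb Ee^{-\Lambda(X)/\varepsilon}\to\inf(I+\Lambda)$ for every bounded Lipschitz $\Lambda$, then $X$ satisfies the LDP with rate function $I$.

Several ingredients are known, and we prove them where they occur. Synchronous coupling and the treatment of laws as time-dependent parameters are standard; see [14] and [4]. Lemma 5 uses Gordin's decomposition [12], as does [5]. Lemma 6(a) is the usual compactness statement for varying measures [13, Theorem 5.4.4], which also underlies two-scale convergence [15]. Estimate (9), and the idea of feeding an uncontrolled fast process into the control, appear in [1].

**Conventions.** Constants $C$ may depend on $T$, the hypotheses and the moments of the initial data, but not on $\varepsilon$ or $\delta$. Local martingales are handled by the usual stopping argument and Fatou's lemma, and differential inequalities are meant in integrated form. We enlarge the probability space when we need an independent initial value.

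## 2. Moment bounds

**Lemma 3.** *Let $\xi,\zeta\in L^\kappa$.*

(a) *For every $p\ge2$, $\sup_\mu M_p(\nu^\mu)<\infty$. If $\zeta\in L^p$, then $\sup_{t\le T}\mathbb E|Y_t|^p\le C_p$.*

(b) $\mathbb E\sup_{t\le T}(|X_t|^2+\delta|Y_t|^2)^{\kappa/2}\le C$.

(c) $\sup_{t\le T}|\bar X_t|\le C(1+|\xi|)$ *and* $\mathbb W(\bar\mu_s,\bar\mu_t)\le C|t-s|$.

*Proof.* (a) Itô's formula and (F2) give $\delta\frac d{dt}\mathbb E|Y_t|^2\le-(K_3-K_4)\mathbb E|Y_t|^2+C$. Hence $M_2(\nu_t)\le C$. By (F2) and (F3), the drift of $\delta|Y|^p$ is then at most

$$\tfrac p2|Y|^{p-2}\big(2\langle f,Y\rangle+(p-1)|g|^2\big)\le-\tfrac p2K_3|Y|^p+C_p|Y|^{p-2}(1+|Y|^{2\gamma})\le-\alpha|Y|^p+C_p,$$

where $\alpha=K_3/2$. The last step uses $\gamma<1$. Thus $\mathbb E[|Y_t|^p\mid\mathcal F_0]\le e^{-\alpha t/\delta}|\zeta|^p+C_p$.

Apply the same two computations to a stationary solution $Z$ of the frozen equation. The first gives $M_2(\nu^\mu)\le C$. The second, with Jensen's inequality, gives for every $R>0$

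$$\nu^\mu(|y|^p\wedge R)\le\mathbb E\big[(e^{-\alpha t}|Z_0|^p+C_p)\wedge R\big].$$

Let $t\to\infty$ and then $R\to\infty$.

(b) Put $V=1+|X|^2+\delta|Y|^2$ and $U=V+\mathbb EV+|Y|^2$. In the drift of $V$, the term $-K_0|Y|^q$ from (F2) absorbs the term $\tilde K_0|Y|^q$ from (S2). With (a), (F3) and (S3), this gives

$$dV\le CU\,dt+dN,\qquad d\langle N\rangle\le CVU\,dt,$$

for a continuous local martingale $N$. Let $r=\kappa/2\ge1$ and $V_t^*=\sup_{s\le t}V_s$. The Burkholder–Davis–Gundy and Young inequalities give

$$\mathbb E(V_t^*)^r\le C+C\int_0^t\mathbb EU_s^r\,ds+C\,\mathbb E\Big(V_t^*\int_0^tU_s\,ds\Big)^{r/2}\le C+C\int_0^t\mathbb EU_s^r\,ds+\tfrac12\mathbb E(V_t^*)^r.$$

By (a), $\mathbb EU_s^r\le C\,\mathbb E(V_s^*)^r$. Gronwall's lemma proves (b).

(c) Integrating (S2) against $\nu^\mu$ and using (a) gives $2\langle\bar b(x,\mu),x\rangle\le C(1+|x|^2+M_2(\mu))$. Apply Gronwall's lemma to $|\bar X_t|^2$, first in expectation and then pathwise. This proves the first bound. By (S3) and (a), $\mathbb E|\bar b(\bar X_t,\bar\mu_t)|^2\le C$, which proves the second. ∎

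Write $c_t=(b_t,\sigma_t)$ and

$$c_t^\varepsilon(x,y)=(b_t^\varepsilon,\sigma_t^\varepsilon)(x,y)=(b,\sigma)(x,\mu_t,y,\nu_t),\qquad w_t^2=\mathbb W(\mu_t,\bar\mu_t)^2+\mathbb W(\nu_t,\bar\nu_t)^2.$$

By Lemma 3, (S1) and (S3), both $c_t$ and $c_t^\varepsilon$ are $C$-Lipschitz in $(x,y)$ and bounded by $C$ at the origin. Moreover,

$$|c_t^\varepsilon(x',y')-c_t(x,y)|^2\le C\big(|x'-x|^2+|y'-y|^2\big)+C\big(1+|x|^\kappa+|y|^\kappa\big)w_t^2.\tag{3}$$

To see (3), insert $c_t^\varepsilon(x,y)$. The polynomial weight in (3) involves only the unprimed point, and this will make (H1) unnecessary.

We record two consequences. First, $\bar X$ solves a Lipschitz ODE, so it is a function of $\xi$ and is $\mathcal F_0$-measurable. Second, when the measure arguments are prescribed, the fast equation has pathwise uniqueness by (F1), and therefore so does system (1). So the Yamada–Watanabe theorem applies to these equations.

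## 3. Proof of Theorem 1

Put $\mathcal E(t)=\mathbb E\sup_{s\le t}|X_s-\bar X_s|^2$ and $\lambda=K_1-K_2>0$.

**Lemma 4.** *We have $w_t^2\le C(\mathcal E(t)+e^{-\lambda t/\delta}+\delta^2)$ and $\mathbb W(\bar\nu_s,\bar\nu_t)\le C|t-s|$.*

*Proof.* Fix $t$. Let $Z^t$ solve

$$dZ_r^t=\delta^{-1}f(\bar\mu_t,Z_r^t,\bar\nu_t)\,dr+\delta^{-1/2}g(\bar\mu_t,Z_r^t,\bar\nu_t)\,dW_r^2,$$

started from an independent sample of $\bar\nu_t$. This is a time-changed stationary solution of the frozen equation, so $Z_r^t$ has law $\bar\nu_t$ for all $r$.

Set $D(r)=\mathbb E|Y_r-Z_r^t|^2$. Since $\mathbb W(\nu_r,\bar\nu_t)^2\le D(r)$, Itô's formula, (F1) and Lemma 3 give

$$\delta D'(r)\le-\lambda D(r)+C\,\mathbb W(\mu_r,\bar\mu_t)^2.$$

For $r\le t$, Lemma 3(c) gives $\mathbb W(\mu_r,\bar\mu_t)^2\le2\mathcal E(t)+C(t-r)^2$. Hence

$$\mathbb W(\nu_t,\bar\nu_t)^2\le Ce^{-\lambda t/\delta}+\frac C\delta\int_0^te^{-\lambda(t-r)/\delta}\big(\mathcal E(t)+(t-r)^2\big)dr\le C\big(e^{-\lambda t/\delta}+\mathcal E(t)+\delta^2\big).$$

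As $\mathbb W(\mu_t,\bar\mu_t)^2\le\mathcal E(t)$, the first claim follows.

For the second, replace $Y$ by $Z^s$ and $\mu_r$ by $\bar\mu_s$, and let $r\to\infty$. This gives $\mathbb W(\bar\nu_s,\bar\nu_t)\le C\,\mathbb W(\bar\mu_s,\bar\mu_t)\le C|t-s|$. ∎

In particular, by (S1), $c_t(x,y)$ is jointly continuous in $(t,x,y)$.

**Lemma 5.** *Let $F_t(y)$ be a random vector-valued function, measurable with respect to $\mathcal B(\Sigma)\otimes\mathcal F_0$ and $L$-Lipschitz in $y$ for a deterministic constant $L$. Then*

$$\mathbb E\sup_{s\le t}\Big|\int_0^s\big(F_r(Y_r)-\bar\nu_r(F_r)\big)dr\Big|^2\le CL^2\Big(\delta+\int_0^tw_r^2\,dr\Big).$$

*Proof.* We may take $L=1$. Put $a_t=F_t(Y_t)-\nu_t(F_t)$ and $A_s=\int_0^sa_t\,dt$. Then $|a_t|\le C(1+|Y_t|)$. Since $|\nu_t(F_t)-\bar\nu_t(F_t)|\le w_t$, it suffices to show that $\mathbb E\sup_{s\le T}|A_s|^2\le C\delta$.

Fix $s$. On $[s,T]$, let $Y'$ solve the same equation as $Y$, with the same $W^2$ and the same prescribed measures $\mu_t,\nu_t$. Start it from a sample of $\nu_s$ independent of $\mathcal F_T$. By Yamada–Watanabe, $Y_t'$ has law $\nu_t$ and is independent of $\mathcal F_s$. By (F1) with equal measure arguments,

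$$\mathbb E\big[|Y_t-Y_t'|^2\mid\mathcal F_s\big]\le Ce^{-K_1(t-s)/\delta}(1+|Y_s|^2).$$

As $F$ is $\mathcal F_0$-measurable, it follows that for $t\ge s$

$$\big|\mathbb E[a_t\mid\mathcal F_s]\big|=\big|\mathbb E[F_t(Y_t)-F_t(Y_t')\mid\mathcal F_s]\big|\le Ce^{-K_1(t-s)/(2\delta)}(1+|Y_s|).$$

Therefore $R_s=\mathbb E[A_T-A_s\mid\mathcal F_s]$ satisfies $|R_s|\le C\delta(1+|Y_s|)$. Consequently

$$\mathbb E|A_T|^2=2\int_0^T\mathbb E\langle a_s,R_s\rangle\,ds\le C\delta.$$

Finally, $A_s=\mathbb E[A_T\mid\mathcal F_s]-R_s$. Since $A$ is continuous, we may take its supremum over rational $s$. Doob's inequality and Lemma 3(b) give

$$\mathbb E\sup_{s\le T}|A_s|^2\le8\,\mathbb E|A_T|^2+C\delta^2\Big(1+\mathbb E\sup_{s\le T}|Y_s|^2\Big)\le C\delta.\qquad∎$$

**Proof of Theorem 1.** The function $F_s(y)=b_s(\bar X_s,y)$ satisfies the hypotheses of Lemma 5, and $\bar\nu_s(F_s)=\bar b(\bar X_s,\bar\mu_s)$. Hence

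$$X_t-\bar X_t=\int_0^t\big[b_s^\varepsilon(X_s,Y_s)-b_s(\bar X_s,Y_s)\big]ds+\int_0^t\big[F_s(Y_s)-\bar\nu_s(F_s)\big]ds+\sqrt\varepsilon\int_0^t\sigma_s^\varepsilon(X_s,Y_s)\,dW_s^1.$$

Estimate the three terms by (3), Lemma 5 and Doob's inequality respectively, using the moments from Lemma 3. Then apply Lemma 4. This yields

$$\mathcal E(t)\le C\int_0^t\big(\mathcal E(s)+w_s^2\big)ds+C(\delta+\varepsilon)\le C\int_0^t\mathcal E(s)\,ds+C(\delta+\varepsilon).$$

Gronwall's lemma and another use of Lemma 4 give

$$\mathcal E(T)+\int_0^Tw_t^2\,dt\le C(\varepsilon+\delta).\tag{4}$$

This proves Theorem 1. ∎

## 4. A deterministic lemma

From now on the hypotheses of Theorem 2 are in force. Let $\mathcal N$ be the set of Borel measures $\pi$ on $\Sigma$ whose time marginal is Lebesgue measure and which satisfy $\pi(|y|^2)<\infty$. Write $\|z\|_\pi$ for the norm of $L^2(\pi;\mathbb R^{d_1})$.

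For $\pi\in\mathcal N$ and $z\in L^2(\pi;\mathbb R^{d_1})$, let $\Gamma(\pi,z)$ be the continuous solution $\varphi$ of

$$\varphi_t=x_0+\int_{[0,t]\times\mathbb R^m}\big[b_s(\varphi_s,y)+\sigma_s(\varphi_s,y)z(s,y)\big]\pi(ds,dy).\tag{5}$$

After disintegrating $\pi$ in time, (5) is an ODE whose Lipschitz constant and value at the origin are integrable in time. So it has a unique solution. The Cauchy–Schwarz inequality and Gronwall's lemma give

$$\|\Gamma(\pi,z)\|_\infty^2\le C_M\big(1+\pi(|y|^2)\big)\qquad\text{if }\|z\|_\pi^2\le M.\tag{6}$$

In this notation, $I(\varphi)=\inf\{\frac12\|z\|_{\bar\pi}^2:\Gamma(\bar\pi,z)=\varphi\}$.

For $\pi_k\in\mathcal N$, write $\pi_k\Rightarrow\bar\pi$ if $\pi_k\to\bar\pi$ weakly and $\pi_k(|y|^2)\to\bar\pi(|y|^2)$. In that case $|y|^2$ is uniformly integrable under the $\pi_k$. Hence

$$\pi_k(F)\to\bar\pi(F)\quad\text{for every Borel, }\bar\pi\text{-a.e. continuous }F\text{ with }|F|\le C(1+|y|^2).\tag{7}$$

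Given $z_k\in L^2(\pi_k)$ and $z\in L^2(\bar\pi)$, write $z_k\rightharpoonup z$ if $\pi_k(G\cdot z_k)\to\bar\pi(G\cdot z)$ for all $G\in C_c(\Sigma;\mathbb R^{d_1})$.

**Lemma 6.** *Suppose that $\pi_k\Rightarrow\bar\pi$ and $\|z_k\|_{\pi_k}^2\le M$.*

(a) *Along a subsequence, $z_k\rightharpoonup z$ for some $z$ with $\|z\|_{\bar\pi}\le\liminf_k\|z_k\|_{\pi_k}$.*

(b) *If $z_k\rightharpoonup z$, then $\Gamma(\pi_k,z_k)\to\Gamma(\bar\pi,z)$ uniformly on $[0,T]$.*

*Proof.* (a) Pass to a subsequence along which the norms converge to their lower limit $\ell$. The vector measures $z_k\pi_k$ have total variation at most $\sqrt{TM}$. So along a further subsequence, $\Phi(G)=\lim_k\pi_k(G\cdot z_k)$ exists for every $G\in C_c$. By Cauchy–Schwarz, $|\Phi(G)|\le\ell\|G\|_{\bar\pi}$. The Riesz representation theorem in $L^2(\bar\pi)$ provides $z$.

(b) We first enlarge the class of test functions. Let $G$ be Borel and $\bar\pi$-a.e. continuous, with $|G|\le C(1+|y|)$. For $G'\in C_c$, Cauchy–Schwarz and (7) give

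$$\limsup_k\big|\pi_k((G-G')\cdot z_k)\big|\le\sqrt M\,\|G-G'\|_{\bar\pi}.$$

Since $C_c$ is dense in $L^2(\bar\pi)$, it follows that $\pi_k(G\cdot z_k)\to\bar\pi(G\cdot z)$.

Now put $\varphi=\Gamma(\bar\pi,z)$, $\varphi^k=\Gamma(\pi_k,z_k)$ and

$$\chi_t^k=x_0+\int_{[0,t]\times\mathbb R^m}\big[b_s(\varphi_s,y)+\sigma_s(\varphi_s,y)z_k(s,y)\big]\pi_k(ds,dy).$$

The function $\mathbf 1_{s\le t}\,c_s(\varphi_s,y)$ has linear growth in $y$ and is continuous outside the $\bar\pi$-null set $\{s=t\}$. By (7) and the previous paragraph, $\chi_t^k\to\varphi_t$ for each $t$.

For $R>0$, Cauchy–Schwarz also gives

$$|\chi_t^k-\chi_s^k|^2\le C_{M,\varphi}\Big((1+R^2)|t-s|+\pi_k\big(|y|^2\mathbf 1_{|y|>R}\big)\Big).$$

By uniform integrability the $\chi^k$ are equicontinuous, so $\chi^k\to\varphi$ uniformly. Finally, the Lipschitz property of $c_s$ and Cauchy–Schwarz give

$$|\varphi_t^k-\varphi_t|^2\le2\|\chi^k-\varphi\|_\infty^2+C(T+M)\int_0^t|\varphi_s^k-\varphi_s|^2ds.$$

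Gronwall's lemma completes the proof. ∎

## 5. Proof of the large deviation principle

Let $\pi^\varepsilon\in\mathcal N$ be the occupation measure of the uncontrolled fast path:

$$\pi^\varepsilon(F)=\int_0^TF(t,Y_t)\,dt.$$

**Lemma 7.** *Every sequence $\varepsilon\to0$ has a subsequence along which $\pi^\varepsilon\Rightarrow\bar\pi$ almost surely.*

*Proof.* For bounded Lipschitz $F$, Lemma 5 and (4) give $\pi^\varepsilon(F)\to\bar\pi(F)$ in $L^1(\mathbb P)$. The same holds for $F=|y|^2$. Indeed, $0\le|y|^2-(|y|^2\wedge R^2)\le|y|^4/R^2$, and fourth moments are uniformly bounded by Lemma 3(a).

Countably many bounded Lipschitz functions determine weak convergence on $\Sigma$. Choose a diagonal subsequence along which the convergence is almost sure for these functions and for $|y|^2$. ∎

With $\mu_t,\nu_t$ prescribed, Yamada–Watanabe gives a Borel map $\mathcal G_\varepsilon$ such that $(X,Y)=\mathcal G_\varepsilon(W)$. For a control $h=(u,v)$ with values in $\mathbb R^{d_1}\times\mathbb R^{d_2}$, put

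$$(X^h,Y^h)=\mathcal G_\varepsilon\Big(W+\varepsilon^{-1/2}\int_0^\cdot h_t\,dt\Big).$$

Let $\mathcal A_M$ be the set of controls with $\int_0^T|h_t|^2dt\le M$ almost surely. For $h\in\mathcal A_M$, Girsanov's theorem shows that

$$
\begin{aligned}
dX_t^h&=b_t^\varepsilon(X_t^h,Y_t^h)\,dt+\sigma_t^\varepsilon(X_t^h,Y_t^h)\big(u_t\,dt+\sqrt\varepsilon\,dW_t^1\big),\\
dY_t^h&=\delta^{-1}f(\mu_t,Y_t^h,\nu_t)\,dt+\delta^{-1/2}g(\mu_t,Y_t^h,\nu_t)\big(\varepsilon^{-1/2}v_t\,dt+dW_t^2\big).
\end{aligned}
$$

The measures $\mu_t,\nu_t$ here are still the laws of the uncontrolled processes. For each sample point we regard $u$ as a function on $\Sigma$ that does not depend on $y$. Thus $\|u\|_{\pi^\varepsilon}^2=\int_0^T|u_t|^2dt$.

**Lemma 8.** *For every $h=(u,v)\in\mathcal A_M$,*

$$\mathbb E\|X^h-\Gamma(\pi^\varepsilon,u)\|_\infty^2\le C_M(\varepsilon+\delta/\varepsilon).\tag{8}$$

*Proof.* By (H2) and Lemma 3(a), $|g(\mu_t,\cdot,\nu_t)|\le C$. So by (F1), the drift of $|Y^h-Y|^2$ is at most

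$$-\frac{K_1}\delta|Y^h-Y|^2+\frac C{\sqrt{\varepsilon\delta}}|Y^h-Y|\,|v|\le-\frac{K_1}{2\delta}|Y^h-Y|^2+\frac C\varepsilon|v|^2.$$

Since $Y_0^h=Y_0$, integration gives

$$\mathbb E\int_0^T|Y_t^h-Y_t|^2dt\le CM\delta/\varepsilon.\tag{9}$$

The adapted process $\psi=\Gamma(\pi^\varepsilon,u)$ solves $\dot\psi_t=b_t(\psi_t,Y_t)+\sigma_t(\psi_t,Y_t)u_t$. By (6) and Lemma 3(a), $\mathbb E\|\psi\|_\infty^\kappa\le C_M$. Put $\Delta_t=|c_t^\varepsilon(X_t^h,Y_t^h)-c_t(\psi_t,Y_t)|$. Then (3) gives

$$\mathbb E\Delta_t^2\le C\,\mathbb E|X_t^h-\psi_t|^2+C\,\mathbb E|Y_t^h-Y_t|^2+C_Mw_t^2.$$

Also $|\sigma_t^\varepsilon(X_t^h,Y_t^h)|\le\Delta_t+C(1+|\psi_t|+|Y_t|)$. Subtract the equations for $X^h$ and $\psi$. Apply the Cauchy–Schwarz and Doob inequalities, and then (4) and (9):

$$\mathbb E\sup_{s\le t}|X_s^h-\psi_s|^2\le C_M\Big(\varepsilon+\int_0^t\mathbb E\Delta_s^2\,ds\Big)\le C_M\Big(\varepsilon+\frac\delta\varepsilon+\int_0^t\mathbb E|X_s^h-\psi_s|^2ds\Big).$$

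Gronwall's lemma gives (8). ∎

**Proof of the LDP in Theorem 2.**

*Compact level sets.* Suppose $I(\varphi^k)\le a$ for all $k$. Choose $z_k$ with $\varphi^k=\Gamma(\bar\pi,z_k)$ and $\frac12\|z_k\|_{\bar\pi}^2\le a+1/k$. By Lemma 6 with $\pi_k=\bar\pi$, a subsequence of $\varphi^k$ converges to some $\Gamma(\bar\pi,z)$ with $\frac12\|z\|_{\bar\pi}^2\le a$. So $\{I\le a\}$ is compact.

*Reduction.* Fix a bounded Lipschitz function $\Lambda$ on $C([0,T];\mathbb R^n)$. Define

$$H(\pi,z)=\tfrac12\|z\|_\pi^2+\Lambda(\Gamma(\pi,z)),\qquad J=\inf_zH(\bar\pi,z)=\inf(I+\Lambda).$$

After rescaling the control, the Boué–Dupuis formula reads

$$J_\varepsilon:=-\varepsilon\log\mathbb Ee^{-\Lambda(X)/\varepsilon}=\inf_h\mathbb E\Big[\tfrac12\int_0^T|h_t|^2dt+\Lambda(X^h)\Big].\tag{10}$$

We must show that $J_\varepsilon\to J$. By Lemma 7 it suffices to do so along a sequence for which $\pi^\varepsilon\Rightarrow\bar\pi$ almost surely.

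*Upper bound.* Let $z\in C_c(\Sigma;\mathbb R^{d_1})$, and use the bounded control $h_t=(z(t,Y_t),0)$ in (10). Its first component equals $z$ almost everywhere for $\pi^\varepsilon$. So Lemma 8 gives

$$J_\varepsilon\le\mathbb EH(\pi^\varepsilon,z)+o(1).$$

Almost surely, $\|z\|_{\pi^\varepsilon}\to\|z\|_{\bar\pi}$, and Lemma 6(b) applies to the constant sequence $z_k=z$. Hence $H(\pi^\varepsilon,z)\to H(\bar\pi,z)$ almost surely. By bounded convergence, $\limsup J_\varepsilon\le H(\bar\pi,z)$.

The function $H(\bar\pi,\cdot)$ is continuous on $L^2(\bar\pi)$ by Lemma 6(b), and $C_c$ is dense. Therefore $\limsup J_\varepsilon\le J$.

*Lower bound.* Choose a control whose cost in (10) is at most $J_\varepsilon+\varepsilon$. It satisfies $\mathbb E\int_0^T|h_t|^2dt\le4\|\Lambda\|_\infty+2$. Set it to zero once $\int_0^t|h_s|^2ds$ reaches $M$. This does not increase its energy, and it changes $X^h$ only on an event of probability at most $(4\|\Lambda\|_\infty+2)/M$.

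We obtain a control $(u^\varepsilon,v^\varepsilon)\in\mathcal A_M$ of cost at most $J_\varepsilon+\varepsilon+C_\Lambda/M$, where $C_\Lambda$ depends only on $\|\Lambda\|_\infty$. Discard the nonnegative cost of $v^\varepsilon$ and apply Lemma 8. For fixed $M$, this gives

$$J_\varepsilon\ge\mathbb EH(\pi^\varepsilon,u^\varepsilon)-C_\Lambda/M-o(1).$$

Fix a sample point at which $\pi^\varepsilon\Rightarrow\bar\pi$ and all the energy bounds hold. Take a subsequence along which $H(\pi^\varepsilon,u^\varepsilon)$ tends to its lower limit. Lemma 6, applied along it, gives $z\in L^2(\bar\pi)$ with

$$\liminf H(\pi^\varepsilon,u^\varepsilon)\ge H(\bar\pi,z)\ge J.$$

The subsequence and $z$ depend on the sample point, but we use only the resulting almost sure inequality $\liminf H(\pi^\varepsilon,u^\varepsilon)\ge J$. So no measurable selection is needed.

Since $H\ge-\|\Lambda\|_\infty$, Fatou's lemma gives $\liminf J_\varepsilon\ge J-C_\Lambda/M$. Let $M\to\infty$. Thus $J_\varepsilon\to J$, and the LDP follows. ∎

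## 6. The other two forms of the rate function

**Viable pairs.** The rate function of [1] at $\varphi$ is the infimum of $\frac12\int|h|^2d\Pi$ over measures of the form

$$\Pi(dh,dy,d\rho,dt)=\eta(dh\mid y,\rho,t)\,\bar\nu_t(dy)\,\delta_{\bar\nu_t}(d\rho)\,dt.$$

Here $h=(u,v)$, $\eta$ is a probability kernel, and $\delta_{\bar\nu_t}$ is a Dirac mass. The measure $\Pi$ must satisfy $\int(|h|^2+|y|^4+M_4(\rho))\,d\Pi<\infty$ and

$$\varphi_t=x_0+\int_{\{s\le t\}}\big[\bar b(\varphi_s,\bar\mu_s)+\sigma(\varphi_s,\bar\mu_s,y,\rho)u\big]\,\Pi(dh,dy,d\rho,ds)\quad\text{for all }t.$$

Given such a $\Pi$, put $z(t,y)=\int u\,\eta(dh\mid y,\bar\nu_t,t)$. Jensen's inequality gives $\|z\|_{\bar\pi}^2\le\int|h|^2d\Pi$, and the last equation says that $\varphi=\Gamma(\bar\pi,z)$.

Conversely, if $\varphi=\Gamma(\bar\pi,z)$, let $\eta$ be the Dirac mass at $(z(t,y),0)$. The moment condition holds by Lemma 3(a), and the two costs are equal. So the rate function of [1] equals $I$.

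**Formula (2).** Define $P_t:L^2(\bar\nu_t;\mathbb R^{d_1})\to\mathbb R^n$ by

$$P_tz=\int\sigma_t(\varphi_t,y)z(y)\,\bar\nu_t(dy).$$

Then $P_t^*\theta=\sigma_t(\varphi_t,\cdot)^*\theta$ and $P_tP_t^*=Q_t$. The relation $\varphi=\Gamma(\bar\pi,z)$ says exactly that $\varphi$ is absolutely continuous, $\varphi_0=x_0$, and $P_tz(t,\cdot)=\beta_t$ for a.e. $t$.

This linear equation is solvable if and only if $\beta_t\in\operatorname{ran}P_t=\operatorname{ran}Q_t$. In that case

$$z(t,y)=\sigma_t(\varphi_t,y)^*Q_t^+\beta_t$$

is a solution orthogonal to $\ker P_t$, so it has least norm. It is jointly measurable in $(t,y)$, and its squared norm in $L^2(\bar\nu_t)$ is $\langle\beta_t,Q_t^+\beta_t\rangle$. Integrating in $t$ proves (2) and completes the proof of Theorem 2. ∎
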